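\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Vanishing orders for nonlocal sublinear problems]{Unique continuation and vanishing orders for nonlocal sublinear problems: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stationary solutions of the extension problem for
$$(-\Delta)^su=\lambda_+(u_+)^{q-1}-\lambda_-(u_-)^{q-1},\qquad q\in[1,2).$$
We give a short proof of Tortone's strong unique continuation theorem and classify the vanishing orders. His bound $k_q=2s/(2-q)$ on the order is true for $q=1$, but explicit solutions violate it for every rational $q\in(1,2)$. In the corrected classification, an order below $k_q$ is an integer, and an order above $k_q$ is $2s$ plus an integer. The proof uses one Weiss-type formula and one blow-up.
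\end{abstract}

\maketitle

\section{Introduction}

A nontrivial solution of a linear elliptic equation with regular coefficients vanishes to a finite integer order at each zero. The description of its nodal set starts from this fact \cite{GL,Han}. The linear theory does not cover the nonlinearity
$$f(t)=\lambda_+(t_+)^{q-1}-\lambda_-(t_-)^{q-1},\qquad q\in[1,2),\quad\lambda_\pm\ge0,$$
where $(t_\pm)^0=\chi_{\{\pm t>0\}}$, because $f(t)/t$ is unbounded near $0$. For $-\Delta u=f(u)$, Soave and Weth \cite{SW} proved unique continuation from open sets, and R\"uland \cite{Ru} proved strong unique continuation for $q>1$. Soave and Terracini \cite{SoT} included $q=1$, and showed that for $\lambda_\pm>0$ no vanishing order exceeds $2/(2-q)$.

For $(-\Delta)^su=f(u)$ with $s\in(0,1)$, Allen and Smit Vega Garcia \cite{AG} treated minimizers when $q=1$, and Tortone \cite{T,T2} treated the general problem. His main result has two parts. Strong unique continuation holds \cite[Theorem 1.3]{T}, and for $\lambda_\pm>0$ each vanishing order is either
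$$k_q=\frac{2s}{2-q}$$
or a smaller positive integer \cite[Theorem 1.4]{T}. The argument combines a weak unique continuation theorem, Almgren-type formulas, a two-parameter family of Weiss-type formulas and several blow-ups. The planar case $n=1$, $s=1/2$ is also the subject of the recent preprint \cite{LTY}. We do not use it, and we claim no priority in that case.

\emph{The second part of Tortone's result is false as stated.} Take $n=1$, $s=1/2$, $q=4/3$ and $\lambda_\pm=1$, so that $k_q=3/2$. The harmonic polynomial
\begin{equation}\label{ex}
u(x,y)=x^3-3xy^2-xy
\end{equation}
satisfies $-\partial_yu(x,0)=x=f(u(x,0))$, and it vanishes to order $2$ at the origin. We give a short proof of the first part and of a corrected second part.

\medskip
\noindent\textbf{Statements of the main results.}
As in \cite{T}, we work with the extension problem of \cite{CS}. Let $X=(x,y)\in\R^n\times\R$, $a=1-2s$, $L_au=\dv(y^a\nabla u)$ and $\partial_y^au=\lim_{y\to0^+}y^a\partial_yu$. Write $B_r^+=B_r\cap\{y>0\}$, $S_r^+=\partial B_r\cap\{y>0\}$ and $B_r'=B_r\cap\{y=0\}$. Let $L^{2,a}$ and $H^{1,a}$ be the usual spaces with weight $y^a$, and let $\N=\{0,1,2,\dots\}$. A \emph{solution} is a weak solution of
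\begin{equation}\label{sys}
L_au=0\ \text{ in }B_1^+,\qquad-\partial_y^au=f(u)\ \text{ on }B_1'
\end{equation}
that belongs to $H^{1,a}(B_r^+)\cap L^\infty(B_r^+)$ for all $r<1$. The \emph{vanishing order} at a point $X_0$ of $\Gamma(u)=\{u=0\}\cap B_1'$ is
$$\V(u,X_0)=\sup\Big\{k:\ r^{-n-a}\int_{S_r^+(X_0)}y^au^2=O(r^{2k})\text{ as }r\to0\Big\}.$$
With $F(t)=tf(t)$, the energy of \eqref{sys} is $\mathcal E(u)=\frac12\int y^a|\nabla u|^2-\frac1q\int_{\{y=0\}}F(u)$. We call a solution \emph{stationary} if $\frac{d}{dt}\big|_{t=0}\mathcal E(u\circ(\mathrm{id}+tY))=0$ for every smooth field $Y=\eta(|X-X_0|)(X-X_0)$ with $X_0\in B_1'$ and compact support in $B_1$. By Proposition \ref{stat}, every solution is stationary if $s\ge1/2$ or $q(1+2s)>2$.

\begin{theorem}\label{sucp}
Let $q\in[1,2)$ and $\lambda_\pm\ge0$. If $u$ is a stationary solution and $\V(u,X_0)=+\infty$ at some $X_0\in\Gamma(u)$, then $u\equiv0$.
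\end{theorem}

\begin{theorem}\label{orders}
Let $q\in[1,2)$ and $\lambda_\pm>0$. If $u\not\equiv0$ is a stationary solution and $X_0\in\Gamma(u)$, then
$$\V(u,X_0)\in\{j\in\N:1\le j<k_q\}\cup\{k_q\}\cup\{2s+j:\ j\in\N,\ 2s+j>k_q\}.$$
For $q=1$ the values in the third set do not occur.
\end{theorem}

\begin{theorem}\label{examples}
For all $n\ge1$, $s\in(0,1)$, $\lambda_\pm>0$ and rational $q\in(1,2)$, there are stationary solutions with arbitrarily large finite vanishing order. If $q=4/3$ and $\lambda_+=\lambda_-$, every value in the third set above is attained.
\end{theorem}

\begin{remark}[Scope]
The preprint \cite{T} states its theorems for all weak solutions. Its proofs use the stationarity identity, obtained by formally multiplying the equation by $X\cdot\nabla u$, and the journal version \cite{T2} is formulated for stationary solutions. When $s<1/2$ and $q(1+2s)\le2$, we do not know whether non-stationary solutions exist, and we prove nothing about them. We also do not treat the blow-up and stratification theorems of \cite{T}, whose lists of cases omit the points found in Theorem \ref{examples}.
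\end{remark}

The main observation is that the Weiss functional is nonnegative at a point of order greater than $k_q$. This gives both a lower bound for $u$ and a Caccioppoli inequality. A blow-up at well chosen radii then solves a linear problem, with a Neumann condition if $\V<k_q$ and a Dirichlet condition if $\V>k_q$.

Several ingredients are borrowed. The monotonicity formula goes back to Weiss \cite{W} and appears for this problem in \cite{AG,T}. The differential inequality in the proof of Theorem \ref{sucp} is the large-exponent Weiss inequality of \cite{SoT,T}. The radii in Section \ref{s4} are a variant of P\'olya peaks \cite{DS}. Section \ref{s5} builds on the remark in \cite{AG} that subtracting $cy^{2s}$ only shifts $\lambda_\pm$ when $q=1$, and combines a Monneau-type inequality \cite{Mo} with a De Giorgi-type argument.

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{s2} collects linear facts and discusses stationarity. Section \ref{s3} proves Theorem \ref{sucp}. Section \ref{s4} proves the classification in Theorem \ref{orders}, Section \ref{s5} removes the third set for $q=1$, and Section \ref{s6} contains the examples.

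\section{Preliminaries}\label{s2}

After a translation we take $X_0=0$, with $u$ defined in some $B_R^+$. A weak solution of $L_av=0$ is called \emph{even} if $\partial_y^av=0$ on $\{y=0\}$, and \emph{odd} if $v=0$ there. We use three known linear facts, in which $\theta\in(0,1)$.

\begin{enumerate}
\item[(P1)] The space $H^{1,a}(B_1^+)$ maps compactly into $L^{2,a}(B_1^+)$, $L^{2,a}(S_1^+)$ and $L^2(B_1')$. Its squared norm is equivalent to $\int_{B_1^+}y^a|\nabla v|^2+\int_{S_1^+}y^av^2$. See \cite{ALP,AG}.

\item[(P2)] An even solution $v$ in $B_1^+$ has a $C^\infty$ even reflection. An odd one has the form $v=y^{2s}\psi$, where $\psi$ has a $C^\infty$ even reflection and $L_{2-a}\psi=0$. See \cite[Theorem 1.1]{STV} and \cite[Section 2]{STT}. By Caccioppoli's inequality and the closed graph theorem, the $C^j(B_\theta^+)$ norm of $v$, respectively $\psi$, is at most $C_{j,\theta}\|v\|_{L^{2,a}(B_1^+)}$.

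\item[(P3)] If $L_av=0$ and $\sigma=-\partial_y^av$ is bounded, then
$$\|v\|_{C^{0,\alpha}(B_\theta^+)}\le C\big(\|v\|_{L^{2,a}(B_1^+)}+\|\sigma\|_{L^\infty(B_1')}\big)\quad\text{for }\alpha<\min(1,2s)$$
\cite[Theorem 1.5]{STV}. Locally, $v$ differs by an even solution from the potential of $\sigma$ with kernel $c|X|^{2s-n}$, or $c\log|X|$ if $n=2s=1$ \cite{CS}. The estimates for Riesz potentials (\cite[Section 2]{Si}, \cite[Chapter V]{St}) therefore apply to the trace of $v$. It is locally $H^1$ if $s\ge1/2$. If $\sigma$ is locally $C^{0,\alpha'}$, the trace is locally $C^{0,\alpha}$ for all $\alpha<\min(1,2s+\alpha')$.
\end{enumerate}
In particular, solutions are H\"older continuous, so $\V(u,0)>0$. Note also that the Taylor coefficients in $y$ of an even solution $v\sim\sum c_i(x)y^{2i}$ obey
\begin{equation}\label{rec}
(2i+2)(2i+1+a)\,c_{i+1}=-\Delta_xc_i.
\end{equation}

\begin{lemma}\label{liou}
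Let $0<k_1<k_2$, and let $v\not\equiv0$ be an even (respectively odd) solution in $\R^{n+1}_+$ with
\begin{equation}\label{growth}
\rho^{-n-a}\int_{S_\rho^+}y^av^2\le\max(\rho^{2k_1},\rho^{2k_2})\quad\text{for all }\rho>0.
\end{equation}
Then $[k_1,k_2]$ meets $\N$ (respectively $2s+\N$).
\end{lemma}

\begin{proof}
In the even case, (P2) gives $|D^jv|\le C\rho^{-j}\max(\rho^{k_1},\rho^{k_2})$ in $B^+_{\rho/2}$. Letting $\rho\to\infty$ and $\rho\to0$, we see that $v$ is a polynomial whose monomials have degrees in $[k_1,k_2]$. In the odd case argue with $\psi$ and the exponents $k_i-2s$.
\end{proof}

For $Y=\eta(r)X$, $r=|X|$, a change of variables turns stationarity into
\begin{equation}\label{poh}
Q(u,u)=\frac2q\int_{\{y=0\}}F(u)\dv_xY,
\end{equation}
where $\dv_xY=n\eta+r\eta'$ and
$$Q(v,w)=\int y^a\Big[\big((n-2s)\eta+r\eta'\big)\nabla v\cdot\nabla w-2r\eta'\,\partial_rv\,\partial_rw\Big].$$

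\begin{proposition}\label{stat}
A solution is stationary if $q>1$ and its trace is locally $C^{0,\alpha}$ for some $\alpha>1/q$, or if $q=1$ and its trace is locally $W^{1,1}$. This is always the case when $s\ge1/2$ or $q(1+2s)>2$.
\end{proposition}

\begin{proof}
Put $u^t=u\circ(\mathrm{id}+tY)$, $\zeta=u^t-u$ and $\omega(t)=\int_{\{y=0\}}(f(u^t)-f(u))\zeta$. The function $u^t$ solves \eqref{sys} with the coefficient matrix and the boundary term multiplied by $I+O(t)$ and $1+O(t)$. Test the equations for $u^t$ and $u$ with $\zeta$ and subtract. With norms in $L^{2,a}$, this gives $\|\nabla\zeta\|^2\le\omega(t)+C|t|\,\|\nabla\zeta\|$. The equation for $u$ also gives
$$\mathcal E(u^t)-\mathcal E(u)=\frac12\|\nabla\zeta\|^2-\int_{\{y=0\}}\int_u^{u^t}\big(f(\tau)-f(u)\big)\,d\tau\,dx.$$
The last integral lies in $[0,\omega(t)]$, since $f$ is nondecreasing. Hence $u$ is stationary as soon as $\omega(t)=o(t)$.

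If $q>1$, then $\omega(t)\le C|t|^{q\alpha}=o(t)$. If $q=1$, then $\zeta/t\to Y\cdot\nabla_xu$ in $L^1(\{y=0\})$, and this limit vanishes a.e.\ on $\{u=0\}$. Since $f(u^t)-f(u)$ is bounded and tends to $0$ on $\{u\ne0\}$, again $\omega(t)=o(t)$.

The last assertion follows from (P3). For $q=1$ it is immediate. For $q>1$, iterating $\alpha\mapsto2s+(q-1)\alpha$ shows that the trace is locally $C^{0,\alpha}$ for all $\alpha<\min(1,k_q)$, and $k_q>1/q$ is equivalent to $q(1+2s)>2$.
\end{proof}

\section{Strong unique continuation principle}\label{s3}

Let $u$ be a stationary solution. The rescalings $u_r(X)=r^{-k_q}u(rX)$ are stationary solutions too. Define
$$h(r)=\int_{S_1^+}y^au_r^2,\qquad d(r)=\int_{B_1^+}y^a|\nabla u_r|^2,\qquad p(r)=\int_{B_1'}F(u_r),$$
$$W=d-\frac2q\,p-k_qh.$$
Then $\V(u,0)-k_q=\sup\{\gamma:h(r)=O(r^{2\gamma})\}$. A dot denotes $r\frac d{dr}$, so that $\dot u_r=\partial_\nu u_r-k_qu_r$ on $S_1^+$. We set $N=n-2s+2k_q=n+qk_q$.

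\begin{lemma}\label{weiss}
The functions $h$ and $W$ are locally absolutely continuous, and
\begin{gather}
\dot h=2\int_{S_1^+}y^au_r\dot u_r=2(d-p-k_qh)=2W+\frac{2(2-q)}q\,p,\label{hdot}\\
\dot W=2\int_{S_1^+}y^a\dot u_r^2.\label{Wdot}
\end{gather}
\end{lemma}

\begin{proof}
Absolute continuity follows from $u\in H^{1,a}$ in polar coordinates. Let $\eta\to\chi_{[0,r]}$ in the equation tested with $\eta u$, and in \eqref{poh}. After rescaling we get, for a.e.\ $r$, the identities $\int_{S_1^+}y^au_r\partial_\nu u_r=d-p$ and
\begin{equation}\label{poh2}
(n-2s)d-\int_{S_1^+}y^a|\nabla u_r|^2+2\int_{S_1^+}y^a(\partial_\nu u_r)^2=\frac2q\Big(np-\int_{\partial B_1'}F(u_r)\Big).
\end{equation}
The first one gives \eqref{hdot}. Since $\dot d=\int_{S_1^+}y^a|\nabla u_r|^2-Nd$ and $\dot p=\int_{\partial B_1'}F(u_r)-Np$, the second one reads
$$\dot d-\frac2q\,\dot p=2\int_{S_1^+}y^a(\partial_\nu u_r)^2-2k_q(d-p).$$
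Subtract $k_q\dot h=2k_q(d-p)-2k_q^2h$ and complete the square to get \eqref{Wdot}.
\end{proof}

\begin{lemma}\label{key}
For $2r<R$ we have $d(r)\le C\big(1+\max_{[r,2r]}h\big)$. If $h(0^+)=0$, then $W\ge0$ and $d(r)+p(r)\le Ch(2r)$.
\end{lemma}

\begin{proof}
Since $r^Nd(r)$ is nondecreasing, $d(r)\le C\int_r^{2r}d(t)\frac{dt}t$. By \eqref{hdot},
\begin{equation}\label{cacc}
d=\tfrac12\dot h+p+k_qh.
\end{equation}
By (P1) and Young's inequality, $p\le C(d+h)^{q/2}\le\frac12(d+h)+C$. Inserting this in \eqref{cacc} and integrating over $[r,2r]$ proves the first claim.

Now let $h(0^+)=0$ and $\eps>0$. We have $F(t)\le\eps+C_\eps t^2$. The trace on $B_1'$ is compact, so Ehrling's lemma gives
$$\frac2q\,p(r)\le C\eps+d(r)+C_\eps'\int_{B_1^+}y^au_r^2.$$
The last integral equals $\int_0^1\rho^{N+1}h(\rho r)\,d\rho$ and tends to $0$. Thus $W(0^+)\ge-C\eps$ for every $\eps$, and $W\ge0$ by \eqref{Wdot}. It follows that $h$ is nondecreasing and $p\le\frac q2d$. Inserting the latter in \eqref{cacc} and integrating proves the last claim.
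\end{proof}

\begin{proof}[Proof of Theorem \ref{sucp}]
Suppose that $u\not\equiv0$ and $\V(u,0)>k_q$. Then $h(0^+)=0$, so $W\ge0$. As $u$ is analytic for $y>0$, we have $h(r_0)>0$ for some $r_0$. Choose $K>0$ so large that $z=Kh-W$ is positive at $r_0$. Expanding $\int_{S_1^+}y^a(\dot u_r-Ku_r)^2\ge0$ gives $\dot W\ge2K\dot h-2K^2h$. Since $\dot h\ge2W$,
$$\dot z\le2K^2h-K\dot h\le2Kz.$$
Hence $Kh(r)\ge z(r)\ge z(r_0)(r/r_0)^{2K}$ for $r\le r_0$, and so $\V(u,0)\le k_q+K$.
\end{proof}

\section{Blow-up analysis for $\V(u,X_0)\ne k_q$}\label{s4}

\begin{proof}[Proof of the classification in Theorem \ref{orders}]
Let $\gamma=\V(u,0)-k_q$, which is finite by Theorem \ref{sucp}, and assume $\gamma\ne0$. Take $\gamma_1<\gamma<\gamma_2$, all of the same sign, with $k_i=k_q+\gamma_i>0$. Then $h(r)=o(r^{2\gamma_1})$, while $h(r)/r^{2\gamma_2}$ is unbounded near $0$. So for $\eps>0$ the quotient
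$$\frac{h(r)}{\eps r^{2\gamma_1}+r^{2\gamma_2}}$$
attains its maximum $M_\eps$ over $(0,R/2]$ at some $r_\eps$, and $M_\eps\to\infty$ as $\eps\to0$. Put $h_\eps=h(r_\eps)$. From $h_\eps\ge M_\eps r_\eps^{2\gamma_2}$ we get $r_\eps\to0$, and also $h_\eps\to\infty$ if $\gamma<0$. If $\gamma>0$, then $h(0^+)=0$ and $h_\eps\to0$. By maximality,
\begin{equation}\label{peak}
h(\rho r_\eps)\le h_\eps\max(\rho^{2\gamma_1},\rho^{2\gamma_2})\quad\text{whenever }\rho r_\eps\le R/2.
\end{equation}

Let $v_\eps=u_{r_\eps}/\sqrt{h_\eps}$. In both cases, Lemma \ref{key} and \eqref{peak} give $d(\rho r_\eps)\le C(\rho)h_\eps$ for small $\eps$. Thus $v_\eps$ is bounded in each $H^{1,a}(B_\rho^+)$, and a subsequence converges weakly to some $v$ with $L_av=0$ in $\R^{n+1}_+$. By (P1) and \eqref{peak}, $v$ satisfies $\int_{S_1^+}y^av^2=1$ and \eqref{growth}.

If $\gamma<0$, then $v$ is even, because $h_\eps\to\infty$ and
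\begin{equation}\label{resc}
-\partial_y^av_\eps=h_\eps^{(q-2)/2}f(v_\eps).
\end{equation}
If $\gamma>0$, then $v$ is odd, because $\lambda_\pm>0$ and, by Lemma \ref{key} and \eqref{peak},
$$\int_{B_\rho'}F(v_\eps)=\rho^Nh_\eps^{-q/2}\,p(\rho r_\eps)\le C(\rho)\,h_\eps^{1-q/2}\longrightarrow0.$$
By Lemma \ref{liou}, the interval $[k_1,k_2]$ meets $\N$ in the first case and $2s+\N$ in the second. Letting $k_1,k_2\to\V(u,0)$ completes the proof.
\end{proof}

\begin{remark}
For $\gamma>0$ the factor in \eqref{resc} diverges, so the limit need not be even. The proof of \cite[Proposition 4.1]{T} takes it to be both even and odd, and this is how the third set is lost. For the solution \eqref{ex}, the limit is a multiple of $xy$.
\end{remark}

\section{The case $q=1$}\label{s5}

Here $k_q=2s$ and $\lambda=\min(\lambda_+,\lambda_-)>0$. To finish the proof of Theorem \ref{orders}, we assume $h(0^+)=0$ and show that $u\equiv0$. By Lemma \ref{key}, $u_r\to0$ in $H^{1,a}(B_1^+)$. Write $m(r)=\int_{B_r'}|u|$.

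\begin{lemma}\label{monneau}
Let $r_1\le1/2$, and let $\phi$ be an odd solution in $B_{r_1}^+$ such that $g=\partial_y^a\phi$ satisfies $|g|+|\nabla g|\le\lambda/2$ in $B'_{r_1}$. Then, for $r<r_1$,
$$r^{-n-1-2s}\int_{S_r^+}y^a(u-\phi)^2\ge\frac\lambda2\int_0^rm(t)\,t^{-n-1-2s}\,dt.$$
\end{lemma}

\begin{proof}
The function $w=u-\phi$ has the same trace as $u$, and $-\partial_y^aw=f(u)+g$. Let $Y=\eta(|X|)X$ be supported in $B_{r_1}$. By (P2), $Y\cdot\nabla\phi$ belongs to $H^{1,a}$ and has zero trace. For smooth $v$, integration by parts gives
\begin{align*}
-Q(v,\phi)&=\int y^a\big[\nabla v\cdot\nabla(Y\cdot\nabla\phi)+\nabla\phi\cdot\nabla(Y\cdot\nabla v)\big]\\
&=\int y^a\nabla v\cdot\nabla(Y\cdot\nabla\phi)+\int_{\{y=0\}}v\dv_x(gY).
\end{align*}
By density, the last expression equals $-Q(v,\phi)$ for all $v\in H^{1,a}$. Its first integral vanishes for $v=u$ and for $v=\phi$, by their equations. Together with \eqref{poh}, this yields
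$$Q(w,w)=2\int_{\{y=0\}}(F(u)+gu)\dv_xY+2\int_{\{y=0\}}\eta\,u\,x\cdot\nabla g.$$

Define $\tilde h,\tilde p,\tilde W$ from $w$ as in Section \ref{s3}, with $F(u)+gu$ in place of $F(u)$. Thus
$$\tilde p(r)=r^{-n-2s}\int_{B_r'}(F(u)+gu)\ge\frac\lambda2\,r^{-n-2s}m(r).$$
The proof of Lemma \ref{weiss} applies, except that the right side of \eqref{poh2} gains the term $2r^{-n-2s}\int_{B_r'}u\,x\cdot\nabla g$. Its absolute value is at most $2r\tilde p$. Therefore
$$r\tilde h'=2\tilde W+2\tilde p,\qquad\tilde W'\ge-2\tilde p.$$
As $r\to0$, we have $w_r\to-\frac{g(0)}{2s}y^{2s}$ in $H^{1,a}(B_1^+)$. This limit has zero trace, and its Dirichlet energy is $2s$ times its squared $L^{2,a}(S_1^+)$ norm. So $\tilde p(0^+)=\tilde W(0^+)=0$. Integrating twice, and using $4t\log(r/t)\le4r/e<1$, we obtain
\[
\tilde h(r)\ge\int_0^r\Big(2-4t\log\frac rt\Big)\tilde p(t)\frac{dt}t\ge\int_0^r\tilde p(t)\frac{dt}t.\qedhere
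\]
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{orders}]
Replacing $u$ by $u_r$ with $r$ small, we can make $\|u\|_{H^{1,a}(B_2^+)}$ as small as we wish. Since $f$ is bounded, (P3) gives $|u|\le C$ in $B_1^+$. In this proof, constants depend only on $n,s,\lambda_\pm$.

For $\rho\le1$, let $U_\rho$ be the convolution of $u(\cdot,0)\chi_{B_\rho'}$ with the Poisson kernel $c_{n,s}\,y^{2s}|X|^{-n-2s}$ of $L_a$ \cite{CS}. Put $\delta=(1-s)/n$. For each $y>0$ we have $\|U_\rho(\cdot,y)\|_{L^1}\le m(\rho)$ and
$$|U_\rho|\le C\min\{1,m(\rho)y^{-n}\}\le Cm(\rho)^\delta y^{-n\delta}.$$
As $a-n\delta=-s>-1$, it follows that
\begin{equation}\label{U}
\int_{B_1^+}y^aU_\rho^2\le Cm(\rho)^{1+\delta}.
\end{equation}
The function $\phi_\rho=u-U_\rho$ solves $L_a\phi_\rho=0$ and vanishes continuously on $B_\rho'$. Caccioppoli's inequality for $(\pm\phi_\rho-t)_+$, with $t\to0^+$, shows that it has locally finite energy up to $B'_\rho$. So it is an odd solution in every smaller half ball. For $|x|<\rho$, the function $g_\rho=\partial_y^a\phi_\rho$ satisfies
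\begin{equation}\label{g}
g_\rho(x)=g_1(x)+2s\,c_{n,s}\int_{\rho<|\xi|<1}\frac{u(\xi,0)}{|x-\xi|^{n+2s}}\,d\xi.
\end{equation}

Let $\beta=4/\delta$, so that $\beta>n+2s+1$, and let $\eps>0$ be a small constant to be fixed. By the smallness of $u$, \eqref{U} and (P2), we may assume that
$$m(1)<\eps\,12^{-\beta},\qquad|g_1|+|\nabla g_1|\le\lambda/4\ \text{ in }B'_{1/2}.$$
Suppose that $m(\frac14)>0$. Then there is $\tau\in(0,\frac1{12})$ such that
$$m(\tfrac14+\tau)=\eps\tau^\beta,\qquad m(\tfrac14+t)\le\eps t^\beta\quad\text{for }\tau\le t\le\tfrac34.$$
Set $r_1=\frac14+2\tau$ and $\rho=\frac14+3\tau$. If $|x|\le r_1$ and $|\xi|=\frac14+t\ge\rho$, then $|x-\xi|\ge t/3$. Splitting the integral in \eqref{g} into dyadic ranges of $t$, we find in $B'_{r_1}$
$$|g_\rho-g_1|+|\nabla(g_\rho-g_1)|\le C\eps\sum_{j\ge0}2^{-j(\beta-n-2s-1)}\le\lambda/4,$$
provided $\eps$ is small. So Lemma \ref{monneau} applies to $\phi_\rho$, and gives
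$$\int_{S_r^+}y^aU_\rho^2\ge c\,(r-\tfrac14-\tau)\,\eps\tau^\beta\quad\text{for }\tfrac14+\tau<r<r_1.$$
Integrating in $r$ and using \eqref{U}, we get
$$c\,\eps\tau^{\beta+2}\le C\big(\eps(3\tau)^\beta\big)^{1+\delta}=C'\eps^{1+\delta}\tau^{\beta+4}.$$
This is false for small $\eps$.

Hence $u=0$ on $B'_{1/4}$. Then $f(u)=0$ there, so $u$ is an even solution near the origin, with zero trace. By \eqref{rec}, all its derivatives vanish at the origin, and Theorem \ref{sucp} gives $u\equiv0$.
\end{proof}

\section{One-dimensional solutions of order above $k_q$}\label{s6}

\begin{proof}[Proof of Theorem \ref{examples}]
For $b>-1$, let $P_{\ell,b}=\sum c_i(x)y^{2i}$ be given by \eqref{rec} with $b$ in place of $a$ and with $c_0=x_1^\ell$. This is a homogeneous polynomial of degree $\ell$, and $L_bP_{\ell,b}=0$. Since $q-1\in(0,1)$ is rational, there are arbitrarily large even integers $\ell>k_q$ for which $j=(q-1)\ell$ is an even integer. Put
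$$u=P_{\ell,a}-\frac{\lambda_+}{2s}\,y^{2s}P_{j,2-a}.$$
The identity $L_a(y^{2s}\psi)=y^{a-1}L_{2-a}\psi$ gives $L_au=0$. On $\{y=0\}$,
$$u=x_1^\ell,\qquad-\partial_y^au=\lambda_+x_1^j=f(x_1^\ell).$$
So $u$ is a solution, and it is stationary by Proposition \ref{stat}. Its two terms are homogeneous of degrees $\ell$ and $2s+j$, and
$$\ell-(2s+j)=(2-q)(\ell-k_q)>0,\qquad(2s+j)-k_q=(q-1)(\ell-k_q)>0.$$
Therefore $\V(u,0)=2s+j>k_q$, which can be arbitrarily large.

If $q=4/3$ and $\lambda_+=\lambda_-$, then $f(x_1^{3j})=\lambda_+x_1^j$ for every $j\ge1$, whatever its parity. Taking $\ell=3j$ gives every order $2s+j$ above $k_q=3s$.
\end{proof}

\end{document}
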